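\documentclass[a4paper, 11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Large time behavior of the heat kernel: a short proof]
{Large time behavior of the heat kernel via the reverse Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of G. Xu's theorem that the large time
behavior of the heat kernel, on a complete manifold with nonnegative Ricci
curvature, is determined by the heat kernels of the tangent cones at infinity
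with renormalized measure. The rescaled heat kernels subconverge by the
Arzel\`a-Ascoli theorem. We identify their limit by integrating the reverse
Poincar\'e inequality and by one inf-convolution. The geometric input consists
of classical estimates on smooth manifolds; no structure theory of limit spaces
and no optimal transport are used. As an application, in every dimension
$n\geq 2$ we write down a metric of nonnegative sectional curvature whose
normalized heat kernel has no large time limit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec intro}

Let $(M^n, g)$, $n\geq 2$, be a complete noncompact Riemannian manifold with
$Rc\geq 0$, and let $H(x, y, t)$ be its heat kernel. Fix $y\in M^n$, and denote
by $V(r)$ the volume of the ball of radius $r$ about $y$. By the estimates of
P. Li and S-T. Yau \cite{LY}, the product $V(\sqrt{t})H(x, y, t)$ stays between
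two positive constants as $t\rightarrow \infty$. In \cite{Li}, P. Li computed
its limit under a volume assumption.

\begin{theorem}[P. Li]\label{thm Li}
If $V(r)\geq cr^n$ for some $c> 0$ and all $r> 0$, then $V(\sqrt{t})H(x, y, t)$
tends to $(4\pi)^{-\frac{n}{2}}\omega_n$ as $t\rightarrow \infty$, where
$\omega_n$ is the volume of the Euclidean unit ball.
\end{theorem}

Y. Ding \cite{Ding} later reproved this by working on tangent cones at infinity.
The collapsing case was the subject of the following question from \cite{Li}.

\begin{question}\label{ques Li}
Can $V(\sqrt{t})H(x, y, t)$ fail to converge when the volume assumption is
dropped?
\end{question}

G. Xu \cite{Xu} showed that it can, by reducing the problem to tangent cones in
the following setting.

\medskip
\textbf{Blow Down Setup}: Given $t_i\rightarrow \infty$, let $M_i$ be the
manifold $M^n$ with metric $\rho_i= t_i^{-1}g$ and measure
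$\nu_i= V(\sqrt{t_i})^{-1}\mathrm{vol}_g$. Suppose that
$(M_i, y, \rho_i, \nu_i)$ converges to
$(M_{\infty}, y_{\infty}, \rho_{\infty}, \nu_{\infty})$ in the pointed measured
Gromov-Hausdorff sense. This always holds along a subsequence, see \cite{CC1}.
Let $p_{\infty}$ be the heat kernel of the limit space
(Definition \ref{def kernel}).
\medskip

Our purpose is to give a simple proof of the main theorem of \cite{Xu}
(Theorem $1.4$ there, stated for $n\geq 3$).

\begin{theorem}[G. Xu]\label{thm main}
In the \textbf{Blow Down Setup}, for every $x\in M^n$,
\begin{align}
\lim_{i\rightarrow \infty} V(\sqrt{t_i})H(x, y, t_i)
= p_{\infty}(y_{\infty}, y_{\infty}, 1). \nonumber
\end{align}
\end{theorem}

\begin{remark}
As in \cite{Xu}, what is really proved is the convergence of heat kernels at all
points and times. We obtain it for an arbitrary convergent sequence of
$n$-manifolds with $Rc\geq 0$, together with the existence and continuity of
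$p_{\infty}$; see Theorem \ref{thm conv}.
\end{remark}

Several proofs are known. Xu, following Ding, shows that Dirichlet
eigenfunctions on balls converge, proves a Gaussian bound on $M_{\infty}$ by
Moser iteration and Davies' method, and then exhausts $M_{\infty}$ by balls.
H.-C. Zhang and X.-P. Zhu \cite{ZZ} carried this local approach over to $RCD$
spaces. L. Ambrosio, S. Honda and D. Tewodrose \cite{AHT} derived the
convergence of kernels quickly from two substantial theorems: the heat kernel
bounds on $RCD$ spaces \cite{JLZ}, and the stability of heat flows, which
N. Gigli, A. Mondino and G. Savar\'e \cite{GMS} proved by optimal transport.
The Mosco convergence of energies behind that stability has a more recent proof
by Wasserstein geodesics and test plans, due to F. Nobili, F. Renzi and
F. Vitillaro \cite{NRV}.

The work closest to ours is that of G. Carron, I. Mondello and D. Tewodrose
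\cite{CMT}, on the more general Kato limits. They extract a limit Dirichlet
space by the compactness theory of A. Kasue and of K. Kuwae and T. Shioya (see
\cite{Kasue}, \cite{KS}), and show that its intrinsic distance is the limit
distance. They pass gradient estimates to this space, and then apply a criterion
from \cite{AGS2} and \cite{KSZ} for a Dirichlet form to be the Cheeger energy
$\Ch$.

We also take a limit first and identify it afterwards. Taking limits of heat
kernels in this way goes back to A. Kasue and H. Kumura \cite{KK}. The
simplification lies in the identification, for which we use the reverse
Poincar\'e inequality of D. Bakry and M. Ledoux,
\begin{align}
2t|\nabla P_tf|^2\leq P_t(f^2)- (P_tf)^2. \nonumber
\end{align}
Its right side contains no derivative, so it converges as soon as the kernels
do. Moreover, the integral of the right side divided by $2t$ is exactly the
difference quotient that defines the energy of a semigroup. For the limit
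semigroup $Q_t$, this gives the first of the two inequalities
\begin{align}
\Ch(Q_tf)\leq \frac{\|f\|_2^2- \|Q_tf\|_2^2}{2t}\leq \Ch(f). \label{sandwich}
\end{align}
The second comes from extending Lipschitz functions from $M_{\infty}$ to $M_i$.
Letting $t\rightarrow 0$ finishes the proof. Thus we never need locality, energy
measures, an intrinsic distance, a Poincar\'e inequality or any regularity
theory on $M_{\infty}$. Apart from measure theory and the spectral theorem, we
use only the Bishop-Gromov inequality, the Li-Yau estimates, Bochner's formula
and the maximum principle, all on smooth manifolds.

Xu's answer to Question \ref{ques Li} is an $8$-dimensional manifold with
$Rc\geq 0$, having two tangent cones with different renormalized measures. The
same mechanism already works for rotationally symmetric metrics, where the
construction takes a few lines.

\begin{theorem}\label{thm example}
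For every $n\geq 2$, there is a complete metric on $\mathbb{R}^n$ with
nonnegative sectional curvature such that, with $y$ the origin and $x$
arbitrary,
\begin{align}
\varliminf_{t\rightarrow \infty}V(\sqrt{t})H(x, y, t)
< \varlimsup_{t\rightarrow \infty}V(\sqrt{t})H(x, y, t). \nonumber
\end{align}
\end{theorem}

The paper is organized as follows. Section \ref{sec prelim} fixes the
definitions and recalls the smooth estimates. The limit semigroup is constructed
in Section \ref{sec limit}, and (\ref{sandwich}) is proved in Section
\ref{sec ineq}. We deduce Theorem \ref{thm main} in Section \ref{sec conv}, and
Theorem \ref{thm example} in Section \ref{sec example}.

\section{Preliminaries on limit spaces and smooth heat kernels}\label{sec prelim}

In this section we set up the notation and list the facts that will be used.
Until the end of Section \ref{sec conv}, $(M_i, y_i)$ are pointed complete
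connected $n$-manifolds with $Rc\geq 0$, and $\nu_i$ is the volume measure
normalized by $\nu_i(B(y_i, 1))= 1$. We assume that they converge to
$(M_{\infty}, y_{\infty}, \rho_{\infty}, \nu_{\infty})$ in the pointed measured
Gromov-Hausdorff sense.

We use the usual extrinsic description of this convergence (see Section $3$ of
\cite{GMS}). There is a metric space $(Z, d)$, which is the union of isometric
copies of $M_{\infty}, M_1, M_2, \dots$, such that:
\begin{itemize}
\item[(a)] $y_i\rightarrow y_{\infty}$, each point of $M_{\infty}$ is a limit of
points $x_i\in M_i$, and each bounded sequence $x_i\in M_i$ has all its
subsequences accumulating in $M_{\infty}$;
\item[(b)] $\int F d\nu_i\rightarrow \int F d\nu_{\infty}$ for all
$F\in C_c(Z)$.
\end{itemize}
By (a), closed bounded subsets of $Z$ are compact. Placing $M_i$ at height $1/i$
in $Z\times [0, 1]$ and $M_{\infty}$ at height $0$, we may assume that each
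$M_i$ is at positive distance from the other pieces. When we pass to a
subsequence, we delete the unused pieces. We write $|z|= d(z, y_{\infty})$.

The Bishop-Gromov inequality gives, for $R\geq 1$, $r> 0$ and $x\in M_i$,
\begin{align}
\nu_i\big(B(y_i, R)\big)\leq R^n, \qquad
\nu_i\big(B(x, r)\big)\geq \Big(\frac{r}{r+ 1+ d(x, y_i)}\Big)^n. \label{BG}
\end{align}
In particular, $\nu_{\infty}$ has polynomial growth and its support is all of
$M_{\infty}$.

\begin{remark}
In \cite{Xu}, convergence of the measures of balls is required instead of (b).
This implies (b): any subsequential weak limit of $\nu_i$ then agrees with the
doubling measure $\nu_{\infty}$ on balls, and so equals it by the Vitali covering
theorem.
\end{remark}

For continuous functions $u_i$ on $M_i$ and $u$ on $M_{\infty}$, we write
$u_i\rightarrow u$ if $u_i(x_i)\rightarrow u(x)$ whenever
$M_i\ni x_i\rightarrow x$. The same notation is used for functions of several
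variables.

\begin{lemma}\label{lem int}
If $u_i\rightarrow u$ and $|u_i(z)|\leq Ce^{-c|z|^2}$ for fixed $C, c> 0$, then
$\int u_i d\nu_i\rightarrow \int u d\nu_{\infty}$.
\end{lemma}

\begin{proof}
The function equal to $u_i$ on $M_i$ and to $u$ on $M_{\infty}$ is continuous on
$Z$. Multiply it by a cut-off function equal to $1$ on $\{|z|\leq R\}$, and
apply (b). By (\ref{BG}), the error caused by the cut-off tends to $0$ as
$R\rightarrow \infty$, uniformly in $i$.
\end{proof}

Let $\mathscr{L}_c(X)$ be the space of compactly supported Lipschitz functions on
a metric space $X$, and put
\begin{align}
\Lip f(x)= \varlimsup_{w\rightarrow x}\frac{|f(w)- f(x)|}{d(w, x)}, \nonumber
\end{align}
with value $0$ at isolated points. From now on $\|\cdot\|_2$ and
$\langle \cdot, \cdot\rangle$ refer to $L^2= L^2(M_{\infty}, \nu_{\infty})$. The
\textbf{Cheeger energy} of $f\in L^2$ is
\begin{align}
\Ch(f)= \inf\Big\{\varliminf_{j\rightarrow \infty}
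\int (\Lip f_j)^2 d\nu_{\infty}\ \Big|\
f_j\in \mathscr{L}_c(M_{\infty}),\ \|f_j- f\|_2\rightarrow 0\Big\}
\in [0, \infty]. \nonumber
\end{align}
By a diagonal argument, $\Ch$ is lower semicontinuous on $L^2$.

\begin{definition}\label{def kernel}
The Laplacian $\Delta_{\infty}$ is the nonpositive self-adjoint operator on
$L^2$ whose closed quadratic form is $\Ch$. The \textbf{heat kernel}
$p_{\infty}(x, z, t)$ is the continuous integral kernel of
$e^{t\Delta_{\infty}}$ with respect to $\nu_{\infty}$.
\end{definition}

We do not assume that $\Ch$ is quadratic or that such a kernel exists; both
will be proved. Since $\nu_{\infty}$ has full support, there is at most one
continuous kernel.

\begin{remark}\label{rem same}
This is the Laplacian of \cite{CC3} and \cite{Xu}. There it is defined by the
closure of the form $\int |df|^2 d\nu_{\infty}$ on $\mathscr{L}_c(M_{\infty})$,
where the pointwise norm of the differential is $|df|= \Lip f$ almost
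everywhere. The closure is lower semicontinuous, so it is at most $\Ch$. It is
at least $\Ch$, because $\mathscr{L}_c(M_{\infty})$ is dense in its domain for
the form norm.
\end{remark}

Now we turn to the smooth estimates. Let $P_t^i$ be the heat semigroup of $M_i$,
and $H_i$ its kernel with respect to $\nu_i$. The kernel is positive and
symmetric, and $\int H_i(x, \cdot, t) d\nu_i= 1$. The Li-Yau bound \cite{LY}
states that
$H_i(x, z, t)\leq C(n)\nu_i(B(x, \sqrt{t}))^{-1}e^{-d(x, z)^2/5t}$. Together
with (\ref{BG}), it yields
\begin{align}
H_i(x, z, t)\leq C(n)\Big(1+ \frac{1+ d(x, y_i)}{\sqrt{t}}\Big)^n
\exp\Big(-\frac{d(x, z)^2}{5t}\Big). \label{Gauss}
\end{align}

The next lemma is the reverse Poincar\'e inequality (see \cite{BL}, and Section
$4.7$ of \cite{BGL}). We recall its proof.

\begin{lemma}[Bakry-Ledoux]\label{lem RP}
Let $P_t$ be the heat semigroup of a complete manifold $M^n$ with $Rc\geq 0$. If
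$f$ is continuous and vanishes at infinity, then
\begin{align}
2t|\nabla P_tf|^2\leq P_t(f^2)- (P_tf)^2. \label{RP}
\end{align}
\end{lemma}

\begin{proof}
First let $f\in C_c^{\infty}(M)$, and put $u= P_tf$ and
$w= u^2+ 2t|\nabla u|^2$. By Bochner's formula,
\begin{align}
(\partial_t- \Delta)w
= -4t\big(|\nabla^2u|^2+ Rc(\nabla u, \nabla u)\big)\leq 0,
\qquad w(\cdot, 0)= f^2. \nonumber
\end{align}
The Li-Yau gradient estimate for the positive solution $v= u+ \sup|f|+ 1$ reads
$t|\nabla v|^2\leq tv\,\partial_tv+ \frac{n}{2}v^2$. As
$\partial_tv= P_t\Delta f$ is bounded, $w$ is bounded on finite time intervals.
The maximum principle for bounded subsolutions \cite{Dodziuk} gives
$w\leq P_t(f^2)$.

For general $f$, take $f_j\in C_c^{\infty}(M)$ converging uniformly to $f$. By
(\ref{RP}) for $f_j- f_l$, the gradients $\nabla P_tf_j$ converge uniformly, so
(\ref{RP}) passes to the limit.
\end{proof}

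\section{The existence of a limit semigroup}\label{sec limit}

In this section we extract a limit of the kernels $H_i$.

\begin{prop}\label{prop limit}
After passing to a subsequence, $H_i\rightarrow q$, where $q$ is continuous on
$M_{\infty}\times M_{\infty}\times (0, \infty)$. The operators
\begin{align}
Q_tf(x)= \int q(x, z, t)f(z) d\nu_{\infty}(z) \nonumber
\end{align}
are self-adjoint contractions of $L^2$, satisfy $Q_{t+ s}= Q_tQ_s$, and preserve
integrals of nonnegative functions. Furthermore,
\begin{align}
P_t^iF\rightarrow Q_tF \qquad \text{for all } F\in C_c(Z),\ t> 0. \label{PtoQ}
\end{align}
\end{prop}

\begin{proof}
Fix $R, a> 0$, and let $x, z\in B(y_i, R)$ and $t\geq a$. By (\ref{Gauss}), the
function $H_i(z, \cdot, t/2)$ vanishes at infinity and is bounded by
$C(n, R, a)$. Applying Lemma \ref{lem RP} to it at time $t/2$, we see that
$H_i(z, \cdot, t)$ is $C(n, R, a)$-Lipschitz. By symmetry, the same holds in the
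other space variable. For the time variable, put $h_x= H_i(x, \cdot, a/4)$. Then
\begin{align}
H_i(x, z, t)= \int h_z\cdot P_{t- a/2}^ih_x\, d\nu_i, \qquad
\int h_x^2 d\nu_i= H_i(x, x, a/2). \nonumber
\end{align}
By the spectral theorem, $\partial_sP_s^i$ has norm at most $1/s$ on
$L^2(\nu_i)$. Hence $|\partial_tH_i(x, z, t)|\leq C(n, R, a)$. The
Arzel\`a-Ascoli diagonal argument now gives a subsequence with
$H_i\rightarrow q$, where $q$ is continuous, nonnegative and symmetric.

Let $x_i\rightarrow x$ and $z_i\rightarrow z$. By (\ref{Gauss}), Lemma
\ref{lem int} applies to each of the sequences
\begin{align}
H_i(x_i, \cdot, t), \qquad H_i(x_i, \cdot, t)H_i(z_i, \cdot, s), \qquad
H_i(x_i, \cdot, t)F. \nonumber
\end{align}
It gives, respectively, $\int q(x, \cdot, t) d\nu_{\infty}= 1$, the semigroup
law, and (\ref{PtoQ}). By symmetry of $q$, the first identity shows that $Q_t$
preserves integrals. It also gives $(Q_tf)^2\leq Q_t(f^2)$, so $Q_t$ is a
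self-adjoint contraction of $L^2$.
\end{proof}

We fix this subsequence, and define continuous quadratic forms on $L^2$ by
\begin{align}
\mathscr{E}_t(f)= \frac{\langle f- Q_tf, f\rangle}{t}, \qquad \text{so that}
\qquad \mathscr{E}_{2t}(f)= \frac{\|f\|_2^2- \|Q_tf\|_2^2}{2t}. \label{Et}
\end{align}

\section{Comparison of the limit semigroup with the Cheeger energy}\label{sec ineq}

In this section we prove the two inequalities in (\ref{sandwich}).

\begin{prop}\label{prop lower}
For all $f\in L^2$ and $t> 0$, we have $\Ch(Q_tf)\leq \mathscr{E}_{2t}(f)$.
\end{prop}

\begin{proof}
Since $\Ch$ is lower semicontinuous while $Q_t$ and $\mathscr{E}_{2t}$ are
continuous, we may assume $f\in C_c(M_{\infty})$. Extend $f$ to an element of
$C_c(Z)$. By (\ref{PtoQ}),
\begin{align}
u_i:= P_t^if\rightarrow u:= Q_tf, \qquad
v_i:= P_t^i(f^2)- u_i^2\rightarrow v:= Q_t(f^2)- u^2. \nonumber
\end{align}
Let $x, x'\in M_{\infty}$ be limits of $x_i, x_i'\in M_i$. By the mean value
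theorem and Lemma \ref{lem RP}, there is a point $w_i$ on a minimal geodesic
from $x_i$ to $x_i'$ such that
\begin{align}
2t|u_i(x_i)- u_i(x_i')|^2\leq v_i(w_i)\, d(x_i, x_i')^2. \nonumber
\end{align}
A subsequence of $w_i$ converges to some $w\in M_{\infty}$ with
$d(x, w)\leq d(x, x')$, and then
\begin{align}
2t|u(x)- u(x')|^2\leq v(w)\, d(x, x')^2. \nonumber
\end{align}
As $v$ is bounded and continuous, $u$ is Lipschitz and $2t(\Lip u)^2\leq v$
everywhere. Since $Q_t$ preserves integrals,
\begin{align}
\int (\Lip u)^2 d\nu_{\infty}\leq \frac{1}{2t}\int v\, d\nu_{\infty}
= \frac{\|f\|_2^2- \|Q_tf\|_2^2}{2t}= \mathscr{E}_{2t}(f). \nonumber
\end{align}
Finally, let $\chi_R(z)= \min\{1, (R+ 1- |z|)_{+}\}$. Then
$\chi_Ru\in \mathscr{L}_c(M_{\infty})$ tends to $u$ in $L^2$ as
$R\rightarrow \infty$, and
$\Lip(\chi_Ru)\leq \Lip u+ |u|\mathbf{1}_{\{|z|\geq R\}}$. Hence
$\Ch(u)\leq \int (\Lip u)^2 d\nu_{\infty}$.
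\end{proof}

For the other inequality we must extend functions from $M_{\infty}$ to $Z$ with
little loss of energy. That this can be done is known (compare Lemma $10.7$ of
\cite{Cheeger}). We give a direct proof by the Hopf-Lax inf-convolution, whose
slope is bounded as in Section $3$ of \cite{AGS1}. Taking the exponent $p$ close
to $1$ lets us dispense with the Hamilton-Jacobi equation used there.

\begin{lemma}\label{lem ext}
Let $f\in \mathscr{L}_c(M_{\infty})$ and $p> 1$. There are
$F_k\in \mathscr{L}_c(Z)$, and bounded, compactly supported, upper
semicontinuous functions $G_k$ on $Z$ with $\Lip F_k\leq G_k$, such that
\begin{align}
\lim_{k\rightarrow \infty}\|F_k- f\|_2= 0, \qquad
\varlimsup_{k\rightarrow \infty}\int G_k^2 d\nu_{\infty}
\leq p^2\int (\Lip f)^2 d\nu_{\infty}. \nonumber
\end{align}
\end{lemma}

\begin{proof}
Choose $R$ with $\supp f\subset \{|z|\leq R- 1\}$. Extend $f$ by zero to the
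closed set $Y= M_{\infty}\cup \{z\in Z:\ |z|\geq R\}$. The extension is
Lipschitz, with constant $L$, say. For $k> L$ and $z\in Z$, define
\begin{align}
F_k(z)= \min_{w\in Y}\big\{f(w)+ k\, d(z, w)^p\big\}. \nonumber
\end{align}
Since $f$ is bounded and $d(z, Y)\leq R$, minimizers exist and lie within a
distance of $z$ that is bounded independently of $z$. If $z_j\rightarrow z$, any
limit of minimizers for $z_j$ is a minimizer for $z$. So the largest distance
$D(z)$ from $z$ to a minimizer is attained, and $D$ is bounded and upper
semicontinuous. Put $G_k= kpD^{p- 1}$.

Let $\delta= d(z, z')$. Using a minimizer for $z$ as a competitor for $z'$, we
get
\begin{align}
F_k(z')- F_k(z)\leq kp\big(D(z)+ \delta\big)^{p- 1}\delta. \nonumber
\end{align}
The same holds with $z$ and $z'$ exchanged. Hence $F_k$ is locally Lipschitz,
and the upper semicontinuity of $D$ gives $\Lip F_k\leq G_k$.

Now let $x\in Y$, and let $w$ be a minimizer with $d(x, w)= D(x)$. As $x$ itself
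is a competitor,
\begin{align}
kD(x)^p\leq f(x)- f(w)\leq LD(x). \label{key}
\end{align}
Therefore $D(x)\leq r_k:= (L/k)^{\frac{1}{p- 1}}< 1$, and
$0\leq f(x)- F_k(x)\leq Lr_k$. If $D(x)= 0$, then $F_k(x)= f(x)$ and
$G_k(x)= 0$. If $D(x)> 0$, then by (\ref{key}) one of $x, w$ lies in $\supp f$.
In that case both lie in $M_{\infty}\cap \{|z|< R\}$, and (\ref{key}) gives
\begin{align}
G_k(x)\leq p\, \frac{f(x)- f(w)}{d(x, w)}\leq pL, \qquad
0< d(x, w)\leq r_k. \nonumber
\end{align}
It follows that $F_k$ and $G_k$ vanish on $\{|z|\geq R\}$. Since
$r_k\rightarrow 0$, it also follows that, on $M_{\infty}$, we have
$F_k\rightarrow f$ uniformly, $G_k\leq pL$, and
$\varlimsup_k G_k\leq p\Lip f$ pointwise. Fatou's lemma, applied to
$(pL)^2- G_k^2$ on $\{|z|\leq R\}$, completes the proof.
\end{proof}

\begin{prop}\label{prop upper}
For all $f\in L^2$ and $t> 0$, we have $\mathscr{E}_t(f)\leq \Ch(f)$.
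\end{prop}

\begin{proof}
Let $f\in \mathscr{L}_c(M_{\infty})$, and take $F_k, G_k$ from Lemma
\ref{lem ext}. On $M_i$, the spectral theorem and
$1- e^{-t\lambda}\leq t\lambda$ give
\begin{align}
\frac{1}{t}\int (F_k- P_t^iF_k)F_k\, d\nu_i\leq \int |\nabla F_k|^2 d\nu_i
\leq \int G_k^2 d\nu_i. \nonumber
\end{align}
Let $i\rightarrow \infty$. The left side tends to $\mathscr{E}_t(F_k)$, by
(\ref{PtoQ}) and Lemma \ref{lem int}. As $G_k^2$ is a decreasing limit of
functions in $C_c(Z)$, by (b) the upper limit of the right side is at most
$\int G_k^2 d\nu_{\infty}$. Letting $k\rightarrow \infty$ and then
$p\rightarrow 1$, we obtain
\begin{align}
\mathscr{E}_t(f)\leq \int (\Lip f)^2 d\nu_{\infty}, \qquad
f\in \mathscr{L}_c(M_{\infty}). \nonumber
\end{align}
The conclusion follows from the definition of $\Ch$, because $\mathscr{E}_t$ is
continuous on $L^2$.
\end{proof}

\section{The identification of the limit kernel}\label{sec conv}

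In this section we combine the two inequalities and prove Theorem
\ref{thm main}.

\begin{theorem}\label{thm conv}
In the setting of Section \ref{sec prelim}, $\Ch$ is a densely defined closed
quadratic form, and the heat kernel $p_{\infty}$ exists. Along the whole
sequence,
\begin{align}
\lim_{i\rightarrow \infty}H_i(x_i, z_i, s_i)= p_{\infty}(x, z, s) \nonumber
\end{align}
whenever $x_i\rightarrow x$, $z_i\rightarrow z$ and $s_i\rightarrow s> 0$.
\end{theorem}

\begin{proof}
Take a subsequence as in Proposition \ref{prop limit}. Since $Q_t$ is a
contraction, Proposition \ref{prop upper} gives
\begin{align}
\|f- Q_tf\|_2^2\leq 2\langle f- Q_tf, f\rangle\leq 2t\Ch(f). \nonumber
\end{align}
Thus $Q_tf\rightarrow f$ as $t\rightarrow 0$ for $f$ in the dense subspace
$\mathscr{L}_c(M_{\infty})$, and hence for all $f\in L^2$. Consequently
$Q_t= e^{tA}$ for a nonpositive self-adjoint operator $A$. Let $\mathscr{E}$ be
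the closed quadratic form of $-A$, set equal to $\infty$ off its domain. By the
spectral theorem, $\mathscr{E}_t(f)\rightarrow \mathscr{E}(f)$ as
$t\rightarrow 0$, for every $f\in L^2$. Lower semicontinuity of $\Ch$ and
Propositions \ref{prop lower} and \ref{prop upper} yield
\begin{align}
\Ch(f)\leq \varliminf_{t\rightarrow 0}\Ch(Q_tf)
\leq \lim_{t\rightarrow 0}\mathscr{E}_{2t}(f)= \mathscr{E}(f)\leq \Ch(f).
\nonumber
\end{align}
So $\Ch= \mathscr{E}$, $A= \Delta_{\infty}$, and $q= p_{\infty}$. The argument
applies to every subsequence of the original sequence, and the limit
$p_{\infty}$ is always the same. Hence the whole sequence converges.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm main}}]
In the \textbf{Blow Down Setup}, the Laplacian of $M_i$ is $t_i\Delta_g$ and
$\nu_i= V(\sqrt{t_i})^{-1}\mathrm{vol}_g$. Therefore
$H_i(x, y, 1)= V(\sqrt{t_i})H(x, y, t_i)$. The distance from $x$ to $y$ in $M_i$
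is $t_i^{-1/2}d_g(x, y)$, so both points converge to $y_{\infty}$. Now apply
Theorem \ref{thm conv}.
\end{proof}

\section{Example without a large time limit}\label{sec example}

In this section we prove Theorem \ref{thm example}. As in \cite{Xu}, whose
construction adapts examples from \cite{CC1}, we let the exponent of volume
growth oscillate. All tangent cones below are half-lines, and only their
measures differ.

\begin{proof}[\textbf{Proof of Theorem \ref{thm example}}]
\emph{Step 1: the metric.} Choose a smooth function
$b: [0, \infty)\rightarrow [0, \frac{3}{4}]$ that vanishes near $0$ and equals
$\frac{1}{2}+ \frac{1}{4}\sin(\log\log r)$ for $r\geq 3$. Put
\begin{align}
\psi(r)= \exp\Big(-\int_0^r \frac{b(s)}{s} ds\Big), \qquad
\varphi(r)= \int_0^r \psi(s) ds, \qquad
g= dr^2+ \varphi(r)^2g^{\mathbb{S}^{n- 1}}. \nonumber
\end{align}
The metric $g$ is complete, and it is Euclidean near the origin. Since
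$\varphi''\leq 0$ and $0< \varphi'\leq 1$, the curvatures $-\varphi''/\varphi$
and $(1- \varphi'^2)/\varphi^2$ are nonnegative. Note also that
$\psi(r)\rightarrow 0$ as $r\rightarrow \infty$.

\emph{Step 2: the tangent cones.} Given $\beta\in [\frac{1}{4}, \frac{3}{4}]$,
choose $R_i\rightarrow \infty$ with $b(R_i)= \beta$. Then
$b(R_is)\rightarrow \beta$ locally uniformly in $s> 0$. So
$\psi(R_is)/\psi(R_i)$ tends to $s^{-\beta}$, and it is at most
$\max\{1, s^{-3/4}\}$. Integrating twice, we get, locally uniformly in
$s\geq 0$,
\begin{align}
\frac{\varphi(R_is)}{R_i\psi(R_i)}\rightarrow \frac{s^{1- \beta}}{1- \beta},
\qquad \frac{V(R_is)}{V(R_i)}\rightarrow s^m, \qquad
m= 1+ (n- 1)(1- \beta). \nonumber
\end{align}
In particular $\varphi(R_is)/R_i\rightarrow 0$, so the distance spheres shrink to
points after rescaling. Hence, for $t_i= R_i^2$, the maps $r/R_i$ show that the
\textbf{Blow Down Setup} holds with
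\begin{align}
M_{\infty}= [0, \infty), \qquad y_{\infty}= 0, \qquad
d\nu_{\infty}= ms^{m- 1}ds. \nonumber
\end{align}

\emph{Step 3: the heat kernel at the tip.} Here $\Ch$ is the closure of the form
$\int (f')^2 d\nu_{\infty}$ on $\mathscr{L}_c([0, \infty))$. Let
\begin{align}
u_t(s)= c_mt^{-\frac{m}{2}}e^{-\frac{s^2}{4t}}, \qquad
c_m= \frac{1}{2^m\Gamma(\frac{m}{2}+ 1)}. \nonumber
\end{align}
Then $\int u_t d\nu_{\infty}= 1$ and
$\partial_tu_t= u_t''+ \frac{m- 1}{s}u_t'$. The function $u_t$ lies in the form
domain, and integration by parts against $\mathscr{L}_c([0, \infty))$ produces
no boundary term. So $u_t$ lies in the domain of $\Delta_{\infty}$, with
$\Delta_{\infty}u_t= \partial_tu_t$. It follows that
$u_{1+ \epsilon}= e^{\Delta_{\infty}}u_{\epsilon}$ for $\epsilon> 0$. Both sides
are continuous, so
\begin{align}
u_{1+ \epsilon}(0)= \int p_{\infty}(0, s, 1)u_{\epsilon}(s) d\nu_{\infty}(s).
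\nonumber
\end{align}
As $\epsilon\rightarrow 0$, the probability measures $u_{\epsilon}\nu_{\infty}$
concentrate at $0$. The function $p_{\infty}(0, \cdot, 1)$ is continuous, and it
is bounded by (\ref{Gauss}). Therefore $p_{\infty}(0, 0, 1)= c_m$.

By Theorem \ref{thm main}, $c_m$ is a limit point of $V(\sqrt{t})H(x, y, t)$ as
$t\rightarrow \infty$, for every $m\in [\frac{n+ 3}{4}, \frac{3n+ 1}{4}]$. This
interval has positive length, and $c_m$ is strictly decreasing for $m\geq 1$.
The theorem follows.
\end{proof}

\end{document}
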